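\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Blow-up in the run and tumble model]
{The run and tumble equation without flux limitation;\\ blow-up and critical growth of the response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the run and tumble model of bacterial chemotaxis, the tumbling rate is a decreasing function $\Psi$ of the variation $\p_tS+v\cdot\nabla S$ of the attractant along the path of the cell. A bounded response gives global solutions and, after rescaling, the flux limited Keller-Segel system. Whether an unbounded response can create a singularity has remained an open question.

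We prove that it can, and that the critical growth of $\Psi$ in dimension $d\geq 2$ is $|z|^{1/(d-1)}$. For slower growth all solutions are global, without any symmetry. At the critical growth, solutions of small mass are global, while concentrated radial solutions of large mass form a Dirac mass in finite time. For faster regular growth, blow-up occurs with any mass. In particular the usual linear response produces blow-up in two and three dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Flagellated bacteria such as {\it Escherichia coli} swim along straight runs, interrupted by tumbles during which a new direction is drawn at random. They are too small to measure a gradient across their body. Instead they compare successive values of the chemical signal, and tumble more often when it decreases \cite{BB}. This behaviour is described by the kinetic equations of Alt \cite{Alt} and Othmer, Dunbar and Alt \cite{ODA}, whose diffusion limits are systems of Keller-Segel type \cite{KS,HO,CMPS}. Finite time blow-up is the best known feature of the Keller-Segel system, and it is natural to ask whether the bacterial mechanism already produces it at the kinetic level.

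We consider the density $f(t,x,v)$ of cells at position $x\in\R^d$, $d\geq2$, with velocity in the shell
$$
V=\{v\in\R^d:\ v_0\leq |v|\leq 1\},\qquad 0<v_0<1,
$$
equipped with the normalized Lebesgue measure $dv$. It is coupled to the concentration $S(t,x)$ of the attractant through
\begin{equation}\label{rt}
\begin{cases}
\displaystyle \p_tf+v\cdot\nabla_xf=\int_V(\lambda f)(t,x,v')\,dv'-\lambda f,\\[8pt]
\lambda=\Psi(D_tS),\qquad D_tS=\p_tS+v\cdot\nabla S,\\[4pt]
\displaystyle -\Delta S+\alpha S=\rho:=\int_Vf\,dv,\qquad f(0)=f^0\geq0 .
\end{cases}
\end{equation}
Here $\alpha\geq0$ is the degradation rate, and $M=\int\rho\,dx>0$ denotes the conserved mass. The tumbling rate is that of \cite{DS,EO,SCB,PVW}, with the basal rate included in the response $\Psi$. Throughout the paper, $\Psi:\R\to[0,\infty)$ is nonincreasing and locally Lipschitz, and we suppose that the limit
\begin{equation}\label{ell}
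\ell:=\lim_{z\to+\infty}\frac{\Psi(-z)}{z^{\theta}}\in[0,+\infty],\qquad \theta:=\frac1{d-1},
\end{equation}
exists.

When $\Psi$ is bounded, solutions are global \cite{ENV}. Perthame, Vauchelet and Wang \cite{PVW} used the stiffness of such a response as a scaling parameter, and derived the flux limited Keller-Segel (FLKS) system, which does not blow up either. However, the classical linear and exponential responses \cite{EO,RTBL} are unbounded. Erban and Hwang \cite{EH} studied global existence in one dimension and singled out the idealized behaviour of cells which perfectly avoid wrong directions. Bournaveas and Calvez \cite[Section 1]{BC1} pointed out that this behaviour might generate singularities. To our knowledge no blow-up has been proved for \eqref{rt}, for any $\Psi$.

Other tumbling kernels are better understood. Global existence is known when the signal is evaluated at shifted positions, or when the kernel is controlled by suitable norms of $S$ \cite{CMPS,HKS,BCGP,BC1}. The work closest to ours is \cite{BC2}. It treats the kernel $\chi_0(v\cdot\nabla S)_+$ in the plane, where $v$ is the velocity {\it after} the tumble, and proves blow-up for large mass and global existence for small mass, both under spherical symmetry. In that model cells sense the gradient, and their tumbling frequency does not depend on their velocity. The virial identity then closes on $\rho$ and the flux. For \eqref{rt} it does not close. Moreover $\p_tS$ has the same size as $\nabla S$ near a singularity, and it works against the collapse: cells falling towards the centre raise the signal there, so that the inner cells stop tumbling.

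Our first goal is to prove blow-up for \eqref{rt}. As in \cite{PVW}, we take velocity moments with the stiffness of the response as the large parameter; here the stiffness is supplied by the concentration of the cells. One step resembles the computation behind their mass threshold for radial steady states \cite[Lemma 3.1]{PVW}. In the variable $-r^{d-1}\p_rS$, they freeze the response at a reference value, integrate the frozen part exactly, and keep the remainder as a defect with a sign. We split the kinetic momentum balance in a similar way, freezing $\Psi$ at the value $\p_tS$. This gives a bound on the number of tumbles which does not depend on the strength of the response. For a stiff response, few cells can then be descending the signal, and this forces the population to contract.

Our second goal is to find how much flux limitation is needed to prevent this. At the macroscopic level the answer is due to Winkler \cite{W}. We show that the same exponent is critical for the kinetic equation.

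The results are the following.
\begin{itemize}
\item {\it Global existence without symmetry.} (Theorem \ref{th:global})\\
There is $c_*>0$ such that all solutions with $\ell M^\theta<c_*$ are global. In particular no solution blows up when $\ell=0$.
\item {\it Finite time blow-up.} (Theorem \ref{th:blowup})\\
Let $\alpha=0$ or $d\leq3$. Under a regularity condition on $\Psi$, which is automatic when $0<\ell<\infty$, there is $C^*$ such that all sufficiently concentrated radial solutions with $\ell M^\theta>C^*$ blow up in finite time. When $\ell=\infty$ this holds for every $M>0$.
\item {\it Formation of a Dirac mass.} (Corollary \ref{cor:dirac})\\
When $0<\ell<\infty$, these solutions concentrate a mass at least $(c_*/\ell)^{d-1}$ at the origin at the blow-up time.
\end{itemize}

Section \ref{sec:global} contains the existence theory, and blow-up is proved in section \ref{sec:blowup}. Section \ref{sec:ex} applies the results to the usual responses and compares them with the FLKS system. We end with some open questions, and with an appendix on weak Lebesgue spaces.

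\section{Global existence under weak flux limitation}\label{sec:global}

\subsection{Well-posedness}

Let $\sigma=|\mathbb S^{d-1}|$ and let $K_\alpha$ be the fundamental solution of $-\Delta+\alpha$. It satisfies $-\sigma r^{d-1}K_\alpha'(r)=1-\alpha\int_{|y|<r}K_\alpha\in[0,1]$. Together with the behaviour of $K_\alpha$ at the origin, this gives
\begin{equation}\label{K}
|\nabla K_\alpha(x)|\leq\frac1{\sigma|x|^{d-1}},\qquad \nabla K_\alpha-\nabla K_0\in L^\infty(\R^d)\ \text{ if } d\leq3 .
\end{equation}
Since $\p_t\rho+{\rm div}\,J=0$ with $J=\int_Vvf\,dv$, the pathway derivative in \eqref{rt} is defined by
\begin{equation}\label{DtS}
D_tS=\int_{\R^d}\nabla K_\alpha(x-y)\cdot\big(v\rho(t,y)-J(t,y)\big)\,dy .
\end{equation}
In particular
\begin{equation}\label{DtSbound}
|D_tS|\leq\frac2\sigma\,|x|^{1-d}*\rho .
\end{equation}
We call $f$ {\it radial} if $f(Ox,Ov)=f(x,v)$ for all orthogonal matrices $O$.

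\begin{proposition}[Local existence]\label{prop:local}
Let $0\leq f^0\in L^1\cap L^\infty(\R^d\times V)$. Then \eqref{rt} has a unique maximal mild solution
$$
f\in C([0,T^*);L^1)\cap L^\infty_{\rm loc}([0,T^*);L^\infty).
$$
It is nonnegative, has constant mass, and is radial if $f^0$ is. If $T^*<\infty$, then $\|\lambda(t)\|_{L^\infty}$ and $\|\rho(t)\|_{L^p}$, for every $p>d$, are unbounded on $[0,T^*)$.
\end{proposition}

\begin{proof}
By \eqref{K} and \eqref{DtS}, the map $f\mapsto D_tS$ is linear and bounded from $L^1\cap L^\infty$ to $L^\infty$. Hence the right hand side of the kinetic equation is locally Lipschitz on $L^1\cap L^\infty$. Free transport is an isometry of this space, so Picard iteration gives a unique solution, on a time interval which depends only on the norm of $f^0$. Positivity and mass conservation hold because $f$ solves a linear scattering equation with a bounded nonnegative rate. Symmetry follows from uniqueness. For $t_0\leq t<T^*$, dropping the loss term gives
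\begin{equation}\label{duh}
f(t,x,v)\leq f(t_0,x-(t-t_0)v,v)+\int_0^{t-t_0}\Big(\rho\,\sup_{v'\in V}\lambda\Big)(t-s,x-sv)\,ds .
\end{equation}
If $\lambda$ is bounded on a bounded interval $[0,T^*)$, then so is $f$ by Gronwall's lemma, and the solution can be continued. Finally, by \eqref{DtSbound}, a bound on $\rho$ in $L^1\cap L^p$ with $p>d$ implies a bound on $\lambda$.
\end{proof}

All solutions below are those of Proposition \ref{prop:local}, and blow-up means $T^*<\infty$.

\subsection{The global existence result}

\begin{theorem}[Global existence]\label{th:global}
There is $c_*=c_*(d,v_0)>0$ with the following property. If $\ell<\infty$ and $T^*<\infty$, then
\begin{equation}\label{conc}
\ell\,\Big(\limsup_{t\to T^*}\int_{\R^d}(\rho(t,x)-k)_+\,dx\Big)^{\theta}\geq c_*\qquad\text{for all } k\geq0 .
\end{equation}
In particular, every solution with $\ell M^\theta<c_*$ is global.
\end{theorem}

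\begin{proof}
We use the weak Lebesgue norms $\|\cdot\|_{(q)}$ recalled in the Appendix. Suppose that $T^*<\infty$ and that \eqref{conc} fails for some $k$. We can choose $\ell'>\ell$, $M'>0$ and $t_0<T^*$ such that $\ell'(M')^\theta<c_*$ and $\int(\rho-k)_+\leq M'$ on $[t_0,T^*)$.

We have $\Psi(z)\leq C+\ell'|z|^\theta$ with $\theta\leq1$. The function $|x|^{1-d}*\min(\rho,k)$ is bounded in terms of $k$ and $M$. Therefore \eqref{DtSbound} and \eqref{weak2} give, on $[t_0,T^*)$,
$$
\lambda\leq C'+b(t,x),\qquad b=\ell'\Big(\frac2\sigma|x|^{1-d}*(\rho-k)_+\Big)^\theta,\qquad \|b(t)\|_{(d)}\leq C_d\,\ell'(M')^\theta .
$$
Set $Y(t)=\sup_{t_0\leq s\leq t}\|\rho(s)\|_{(2d)}$, which is finite for $t<T^*$. Integrate \eqref{duh} in $v$. Minkowski's inequality controls the free term and the term containing $C'$. For the term containing $b$, we use \eqref{weak1} and Lemma \ref{lem:meyer}. We obtain
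$$
Y(t)\leq\|f(t_0)\|_{L^{2d}}+C'\int_{t_0}^tY(s)\,ds+C_0\,\ell'(M')^\theta\,Y(t),
$$
where $C_0$ depends only on $d$ and $v_0$. With $c_*=1/(2C_0)$ the last term is absorbed, and $Y$ is bounded by Gronwall's lemma. Then $\lambda$ is bounded by \eqref{DtSbound} and \eqref{weak3}, which contradicts Proposition \ref{prop:local}. The last assertion is the case $k=0$.
\end{proof}

\begin{rem}
Only an upper bound on the tumbling kernel has been used, and $v_0=0$ is allowed. The proof therefore applies to the model of \cite{BC2} with velocities in a disc. It gives global existence for small mass in that model without spherical symmetry.
\end{rem}

\section{Blow-up of radial solutions}\label{sec:blowup}

We need the response to grow in a regular way. We assume that there are a real number $n\geq1$ and a nondecreasing function $\psi:\R\to[0,\infty)$ such that
\begin{equation}\label{H}
\psi=0\ \text{ on }(-\infty,0],\qquad \psi^n\ \text{ is convex},\qquad \lim_{z\to+\infty}\frac{\Psi(-z)}{\psi(z)}=1 .
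\end{equation}
When $\alpha>0$, we also assume that
\begin{equation}\label{Ha}
d\leq3,\qquad \lim_{z\to+\infty}\frac{\psi(z+1)}{\psi(z)}=1 .
\end{equation}
If $\Psi(-z)\sim\chi z^\gamma$ for some $\chi,\gamma>0$, the conditions on $\psi$ hold with $\psi=\chi z_+^\gamma$ and $n=\max(1,1/\gamma)$. This includes the case $0<\ell<\infty$.

\begin{theorem}[Finite time blow-up]\label{th:blowup}
Assume \eqref{H}, and also \eqref{Ha} if $\alpha>0$. There is a constant $C^*=C^*(d,v_0,n)$ with the following property. If $\ell M^\theta>C^*$, there is $\delta_0>0$, depending only on $M$ and on the parameters of the model, such that every radial solution of mass $M$ with
$$
\delta:=\frac1M\int_{\R^d\times V}|x|\,f^0\,dx\,dv\leq\delta_0
$$
blows up at a time $T^*\leq C^*\delta$.
\end{theorem}

No condition is imposed on the initial velocities. The theorem follows from three differential inequalities. Lemma \ref{lem:count} bounds the number of tumbles, Lemma \ref{lem:tang} bounds the mass of the cells which move tangentially, and Lemma \ref{lem:in} shows that the remaining cells make the population contract.

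\subsection{Radial variables}

Let $f$ be a radial solution with $\delta<\infty$. We write
$$
r=|x|,\qquad \mu=v\cdot\frac x{|x|}\in[-1,1],\qquad j=\int_V\mu f\,dv,\qquad \av{\varphi}=\int_{\R^d\times V}\varphi f\,dx\,dv .
$$
The functions $\rho$ and $j$ depend only on $(t,r)$, and $|j|\leq\rho$. We define
$$
m=\int_{|y|<r}\rho\,dy,\qquad G=\frac m{\sigma r^{d-1}},\qquad A=\int_r^\infty j(t,s)\,ds,\qquad a=\sigma r^{d-1}A,
$$
and
\begin{equation}\label{z}
z=A+\mu G=\frac{a+m\mu}{\sigma r^{d-1}} .
\end{equation}
At each time $t<T^*$, the functions $A$ and $G$ are bounded and Lipschitz in $r$, with
\begin{equation}\label{AG}
\p_rA=-j,\qquad \p_rG=\rho-(d-1)\frac Gr,\qquad |a|\leq M-m .
\end{equation}

The spherical mean of $K_0(x-y)$ over $|y|=s$ is $K_0(\max(r,s))$. Hence, when $\alpha=0$, formula \eqref{DtS} gives $\p_rS=-G$, $\p_tS=-A$ and $D_tS=-z$. When $\alpha>0$ and $d\leq3$, \eqref{K} gives $|D_tS+z|\leq CM$. In both cases it follows from \eqref{H}, \eqref{Ha} and the monotonicity of $\Psi$ and $\psi$ that, for every $\va_0>0$, there is $\Lambda\geq0$ such that
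\begin{equation}\label{approx}
|\lambda-\psi(z)|\leq\va_0\,\psi(z)+\Lambda .
\end{equation}
Indeed $\lambda/\psi(z)\to1$ uniformly as $z\to+\infty$, and both $\lambda$ and $\psi(z)$ are bounded when $z$ is bounded above. The constant $\Lambda$ depends only on $\va_0$, $M$ and the parameters of the model.

Testing the equation with $\min(r,L)$ and letting $L\to\infty$, we see that the first moment
$$
I(t):=\av r=\int_0^\infty(M-m)\,dr
$$
is at most $I(0)+Mt$. In particular $r^d|A|\leq\sigma^{-1}\int_{|y|>r}|y|\rho\,dy\to0$ as $r\to\infty$, which justifies the integrations by parts below. We may also use test functions $r\,h(\mu)$ with $h\in C^1([-1,1])$, since they are Lipschitz in $x$. We have $v\cdot\nabla_x\mu=(|v|^2-\mu^2)/r$. Thus, if $\int_Vh(v_1)\,dv=0$,
\begin{equation}\label{mom}
\frac d{dt}\av{rh(\mu)}=\av{\mu h(\mu)+(|v|^2-\mu^2)h'(\mu)}-\av{r\lambda h(\mu)} .
\end{equation}
All the functionals differentiated in this section are absolutely continuous, and the relations hold for almost every $t<T^*$.

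\subsection{Momentum balance and number of tumbles}

We introduce
$$
N=\av{r\,\psi(z)},\qquad P=\av{r\mu\,\psi(z)} .
$$
Up to the error \eqref{approx}, $N$ counts the tumbles per unit time with the weight $r$, and $P$ is the outward momentum which they remove, with the same weight. Cells which tumble while moving inwards contribute negatively to $P$. The next lemma shows that $P$ nevertheless controls the tumbles of all cells with a definite radial speed, in either direction.

\begin{lemma}\label{lem:P}
For every $\mu_1\in(0,1]$ we have
$$
\av{r\,\psi(z)\,\one_{|\mu|\geq\mu_1}}\leq\frac{12n}{\mu_1^2}\,P .
$$
\end{lemma}

\begin{proof}
Let $F(s)=\int_0^s\psi$. This function is nonnegative and nondecreasing.
\smallskip

{\it Step 1 (Exact part and defect).} We freeze the response at $A$ and write $P=Q+H$, where
$$
Q=\av{r\mu\,\big(\psi(A+\mu G)-\psi(A)\big)},\qquad H=\int_{\R^d}r\,j\,\psi(A)\,dx .
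$$
The integrand of $Q$ is nonnegative, because $G\geq0$ and $\psi$ is nondecreasing. Since $j=-\p_rA$, the frozen part can be integrated:
$$
H=-\sigma\int_0^\infty r^d\,\p_rF(A)\,dr=d\int_{\R^d}F(A)\,dx\geq0 .
$$

{\it Step 2 (Cells driven by the time derivative).} We claim that
\begin{equation}\label{inner}
\av{r\,\psi(A-2G)}\leq H .
\end{equation}
Set $B=A-2G$. By \eqref{AG} and $|j|\leq\rho$,
$$
\rho\leq j+2\rho=-\p_rB+2(d-1)\frac Gr .
$$
We multiply by $r\psi(B)$ and integrate, which gives
$$
\av{r\psi(B)}\leq d\int_{\R^d}F(B)\,dx+(d-1)\int_{\R^d}2G\,\psi(B)\,dx .
$$
By monotonicity, $2G\psi(B)\leq F(A)-F(B)$ and $F(B)\leq F(A)$. So the right hand side is at most $d\int F(A)\,dx=H$.
\smallskip

{\it Step 3 (A pointwise inequality).} We show that, for $|\mu|\geq\mu_1$,
\begin{equation}\label{pt}
\psi(z)\leq\frac{12n}{\mu_1^2}\Big(\mu\big(\psi(z)-\psi(A)\big)+\psi(B)\Big).
\end{equation}
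Let $\phi=\psi^n$. If $\phi(B)\geq\frac12\phi(z)$, then $\psi(z)\leq2\psi(B)$ and \eqref{pt} holds. Otherwise $G>0$ and $\phi(z)-\phi(B)\geq\frac12\phi(z)$. The point $B$ lies to the left of both $z$ and $A$. By convexity, the slope of $\phi$ between $z$ and $A$ is at least its slope between $B$ and $z$. Since $|z-A|\geq\mu_1G$ and $z-B\leq3G$, we get
$$
|\phi(z)-\phi(A)|\geq\frac{\mu_1}6\,\phi(z).
$$
For $0\leq s\leq1$, both $1-(1-s)^{1/n}$ and $(1+s)^{1/n}-1$ are at least $s/(2n)$. Hence $|\psi(z)-\psi(A)|\geq\frac{\mu_1}{12n}\psi(z)$. As $\psi(z)-\psi(A)$ has the sign of $\mu$, this proves \eqref{pt}.

It remains to multiply \eqref{pt} by $rf$, to integrate over $\{|\mu|\geq\mu_1\}$, and to use Step 1 and \eqref{inner}.
\end{proof}

A fixed proportion of the tumbles produces a definite radial speed. The second velocity moment expresses this fact and leads to a bound on all tumbles. Let
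$$
\nu=\int_Vv_1^2\,dv\in(0,1),\qquad C_1=\frac{24n}\nu,\qquad h_0(\mu)=\frac4\nu\big(\nu-\mu^2+C_1\mu\big),
$$
and let $C_2=\max_{[-1,1]}(|h_0|+|h_0'|)\geq1$. From now on $\Lambda$ denotes the constant in \eqref{approx} for $\va_0=1/C_2$.

\begin{lemma}\label{lem:count}
We have
$$
\frac d{dt}\av{rh_0(\mu)}\leq C_2(M+\Lambda I)-N .
$$
\end{lemma}

\begin{proof}
Lemma \ref{lem:P} with $\mu_1^2=\nu/2$ gives $\av{r\mu^2\psi(z)}\leq\frac\nu2N+C_1P$, and therefore $\av{r\psi(z)h_0}\geq2N$. By \eqref{approx}, $\av{r\lambda h_0}\geq N-C_2\Lambda I$. Since $\int_Vh_0(v_1)\,dv=0$, we can apply \eqref{mom}, in which the transport term is at most $C_2M$.
\end{proof}

The constant $C_2$ is unchanged when $\psi$ is multiplied by a large factor. This is what allows us to use the stiffness as a large parameter.

\subsection{Contraction of the population}

A cell cannot keep a tangential direction for long without tumbling. For $0<\eta\leq v_0/2$, we set $M_\eta=\av{\one_{|\mu|\leq\eta}}$. We fix an odd nondecreasing function $h_\eta\in C^1$ such that $h_\eta'=1$ on $[-\eta,\eta]$ and $|h_\eta|\leq2\eta$.

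\begin{lemma}\label{lem:tang}
We have
$$
\frac d{dt}\av{rh_\eta(\mu)}\geq\frac{v_0^2}2\,M_\eta-2\eta\,(2N+\Lambda I).
$$
\end{lemma}

\begin{proof}
We apply \eqref{mom}. The terms $\mu h_\eta$ and $(|v|^2-\mu^2)h_\eta'$ are nonnegative, and the second one is at least $v_0^2/2$ when $|\mu|\leq\eta$. Moreover $\av{r\lambda}\leq2N+\Lambda I$ by \eqref{approx}.
\end{proof}

We measure the size of the population by
\begin{equation}\label{Phi}
\Phi=\frac1M\int_0^\infty(M^2-m^2)\,dr,\qquad I\leq\Phi\leq2I .
\end{equation}
The cells with $z>0$, which descend the signal when $\alpha=0$, are measured by
$$
W=\av{(a+m\mu)_+}.
$$

\begin{lemma}\label{lem:in}
We have
$$
\frac{d\Phi}{dt}\leq-\frac2{3M}\av{m|\mu|}+\frac8{3M}\,W .
$$
\end{lemma}

\begin{proof}
Since $\p_tm=-\sigma r^{d-1}j$, we have $\Phi'=\frac2M\av{m\mu}$. By Fubini's theorem,
$$
\av{m\mu}=\int_{\R^d}\rho(x)\int_{|y|>|x|}j(y)\,dy\,dx .
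$$
We split the inner integral according to the sign of $A(y)$. The part where $A>0$ contributes
$$
\av{m\mu\,\one_{A>0}}\leq W .
$$
For the other part, we write $s_-=\max(-s,0)$ and notice that $j\,\one_{A\leq0}=\p_r(A_-)$ almost everywhere. An integration by parts gives
$$
\int_{|y|>r}j\,\one_{A\leq0}\,dy=-a_-(r)-(d-1)\sigma\int_r^\infty s^{d-2}A_-\,ds\leq-a_-(r).
$$
Consequently $\av{m\mu}\leq W-\av{a_-}$.

On the other hand $m\mu_+\leq(a+m\mu)_++a_-$, so that $\av{m\mu_+}\leq W+\av{a_-}$. Adding the two inequalities eliminates $a_-$:
$$
\av{m\mu}+\av{m\mu_+}\leq2W .
$$
Because $\mu_+=\frac12(\mu+|\mu|)$, this reads $3\av{m\mu}\leq4W-\av{m|\mu|}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:blowup}}

We combine the three lemmas by adding small velocity dependent corrections to $\Phi$. Corrections of this kind are familiar from the study of confinement for the linear run and tumble equation \cite{CRS,MW}. We fix the constants
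$$
\omega=\frac1{168\,C_2},\qquad \eta=\omega v_0^2,\qquad \va=\frac\eta{72},\qquad \kappa=\frac3{\eta\omega},\qquad
C^*=\max\Big(\kappa\Big(\frac\sigma\va\Big)^\theta,\ \frac{72}\eta\Big).
$$
They depend only on $d$, $v_0$ and $n$.
\smallskip

{\it Step 1 (Stiffness).} By \eqref{ell} and \eqref{H},
$$
\lim_{r\to0}\,r\,\psi\Big(\frac{\va M}{\sigma r^{d-1}}\Big)=\Big(\frac{\va M}\sigma\Big)^\theta\ell>\kappa .
$$
We choose $R>0$ such that the function under the limit is at least $\kappa$ for $r\leq R$. By \eqref{z}, we then have $r\psi(z)\geq\kappa$ whenever $r\leq R$ and $a+m\mu\geq\va M$. The mass of these cells is thus at most $N/\kappa$. The mass of the cells with $r>R$ is at most $I/R$. Since $a+m\mu\leq M$ by \eqref{AG}, we obtain
$$
\frac WM\leq\va M+\frac N\kappa+\frac IR .
$$
Next, the cells with $m\geq M/2$ have total mass $M/2$, so that
$$
\av{m|\mu|}\geq\frac{\eta M}2\Big(\frac M2-M_\eta\Big).
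$$
Lemma \ref{lem:in} now gives
\begin{equation}\label{Phi2}
\frac{d\Phi}{dt}\leq-\frac\eta6M+\frac\eta3M_\eta+3\Big(\va M+\frac N\kappa+\frac IR\Big).
\end{equation}

{\it Step 2 (A decreasing functional).} We define
$$
\mathcal L=\Phi-\omega\av{rh_\eta(\mu)}+5\eta\omega\av{rh_0(\mu)} .
$$
We have $\eta\omega(2+5C_2)\leq\eta/24$. So the two corrections are together bounded by $I/2$, and \eqref{Phi} gives
\begin{equation}\label{equiv}
\frac12I\leq\mathcal L\leq3I .
\end{equation}
From \eqref{Phi2} and Lemmas \ref{lem:count} and \ref{lem:tang}, we get
\begin{align*}
\frac{d\mathcal L}{dt}\leq{}&\Big(-\frac\eta6+3\va+5\eta\omega C_2\Big)M+\Big(\frac\eta3-\frac{\omega v_0^2}2\Big)M_\eta\\
&+\Big(\frac3\kappa+4\eta\omega-5\eta\omega\Big)N+\Big(\frac3R+\eta\omega(2+5C_2)\Lambda\Big)I .
\end{align*}
With our constants, the coefficient of $M$ is at most $-\eta/12$, that of $M_\eta$ is negative, and that of $N$ vanishes. Using \eqref{equiv}, we arrive at
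\begin{equation}\label{ode}
\frac{d\mathcal L}{dt}\leq-\frac\eta{12}M+c\,\mathcal L,\qquad c=\frac6R+\frac{\eta\Lambda}{12}.
\end{equation}

{\it Step 3 (Conclusion).} Let $\delta_0=\eta/(72c)$ and assume $\delta\leq\delta_0$. Then $\mathcal L(0)\leq3\delta M$ and $3c\delta M\leq\eta M/24$. The function $t\mapsto3\delta M-\eta Mt/24$ is therefore a supersolution of \eqref{ode}, and
$$
0\leq\mathcal L(t)\leq3\delta M-\frac\eta{24}Mt\qquad\text{for all } t<T^* .
$$
This forces $T^*\leq72\delta/\eta\leq C^*\delta$. \qed

\begin{rem}\label{rem:all}
The proof is unchanged for cells with constant speed, that is $v_0=1$ and $V=\mathbb S^{d-1}$. Also, if $d=2$, $\alpha=0$ and $\Psi(z)=\chi z_-$, one can take $\Lambda=0$ and $R=\infty$. In that case {\it every} radial solution with a finite first moment and $\chi M>C^*$ blows up.
\end{rem}

\subsection{Formation of a Dirac mass}

\begin{corollary}\label{cor:dirac}
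Let $0<\ell<\infty$, and assume that $\alpha=0$ or $d\leq3$. If a radial solution blows up, then $\rho(t)$ converges weakly as $t\to T^*$ to a measure $\rho^*$ with $\rho^*(\{0\})\geq(c_*/\ell)^{d-1}$.
\end{corollary}

\begin{proof}
The limit exists because $|\frac d{dt}\int\varphi\rho\,dx|\leq M\|\nabla\varphi\|_\infty$. By \eqref{z} and \eqref{AG}, we have $|D_tS|\leq M/(\sigma r^{d-1})+CM$. For $0<s<T^*$, the rate $\lambda$ is thus bounded on the set
$$
\mathcal C=\{(t,x):\ T^*-s\leq t<T^*,\ |x|\geq2s-(T^*-t)\}.
$$
Backward characteristics issued from $\mathcal C$ stay in $\mathcal C$ until the time $T^*-s$. By \eqref{duh} and Gronwall's lemma, $f$ is bounded on $\mathcal C$ by some constant $k$. Hence $\int(\rho-k)_+\,dx\leq m(t,2s)$ for $t\geq T^*-s$. It follows from \eqref{conc} that $\rho^*(\{|x|\leq2s\})\geq(c_*/\ell)^{d-1}$, and we let $s\to0$.
\end{proof}

\section{Examples}\label{sec:ex}

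\subsection{Linear and exponential responses}

Consider the linear rate of \cite{EO}, cut off at zero,
$$
\Psi(z)=(\lambda_0-\chi z)_+,\qquad \lambda_0\geq0,\quad\chi>0 .
$$
Here $\psi=\chi z_+$ and $n=1$. In dimension $2$ we have $\ell=\chi$. For any $\alpha\geq0$, all solutions with $\chi M<c_*$ are global, and concentrated radial solutions with $\chi M>C^*$ form a Dirac mass. In dimension $3$ we have $\ell=\infty$, and blow-up occurs for every mass and every $\alpha\geq0$.

For the exponential law $\Psi(z)=\lambda_0e^{-\chi z}$ with $\lambda_0,\chi>0$, see \cite{BB,RTBL}, we take $\psi=\lambda_0(e^{\chi z}-1)_+$ and $n=1$. When $\alpha=0$, blow-up occurs for every mass and in every dimension $d\geq2$.

\subsection{Partial saturation and the FLKS system}

Let
$$
\Psi(z)=\lambda_0+\frac{\chi\,z_-}{(1+z^2)^{\beta}},\qquad 0\leq\beta\leq\frac12,\qquad \beta_c=\frac{d-2}{2(d-1)},
$$
and assume that $\alpha=0$ or $d\leq3$. The response is bounded only for $\beta=\frac12$. By Theorems \ref{th:global} and \ref{th:blowup}, all solutions are global when $\beta>\beta_c$, and blow-up occurs for every mass when $\beta<\beta_c$. When $\beta=\beta_c$, solutions of small mass are global and blow-up occurs for large mass.

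In the limit of \cite{PVW}, the chemotactic speed in a gradient of size $u$ is proportional to $-\int_Vv_1\Psi(v_1u)\,dv$. Applied formally to the above response, this formula gives a speed of order $u^{1-2\beta}$ for large $u$. For the parabolic-elliptic FLKS system with such a flux in a ball, Winkler \cite{W} proved that $\beta_c$ separates blow-up from global existence. The two exponents agree, although $\p_tS$ disappears in the macroscopic limit and is of leading order in the kinetic collapse.

\section{Conclusion and open questions}

The run and tumble mechanism can produce a singularity in finite time, even though cells move with bounded speed and choose their new direction blindly. Saturation of the response prevents this, but much less is enough: the dividing line is the growth $|z|^{1/(d-1)}$. On this line the behaviour depends on the mass.

Several questions remain. Our constants $c_*$ and $C^*$ are far apart, and we have not determined an exact critical mass. The blow-up proof uses radial symmetry in an essential way. It also needs the speeds to be bounded away from zero in Lemma \ref{lem:tang}, so it does not cover a ball of velocities. Finally, it would be interesting to treat a parabolic equation for $S$, and models in which $D_tS$ is replaced by an internal adaptation variable.

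\appendix

\section{Technical lemma}

For $1<q<\infty$, we equip the weak Lebesgue space $L^{q,\infty}(\R^d)$ with the translation invariant norm
$$
\|g\|_{(q)}=\sup_{0<|U|<\infty}|U|^{\frac1q-1}\int_U|g|\,dx\leq\|g\|_{L^q}.
$$
It is equivalent to the usual quasi-norm $\sup_{y>0}y\,|\{|g|>y\}|^{1/q}$, see \cite[Chapter 1]{Gr}. For nonnegative functions, and with constants depending only on $d$, we have
\begin{align}
\|g_1g_2\|_{(2d/3)}&\leq C\|g_1\|_{(d)}\|g_2\|_{(2d)},\label{weak1}\\
\big\|(|x|^{1-d}*g)^\theta\big\|_{(d)}&\leq C\|g\|_{L^1}^\theta,\label{weak2}\\
\big\||x|^{1-d}*g\big\|_{L^\infty}&\leq C\big(\|g\|_{L^1}+\|g\|_{(2d)}\big).\label{weak3}
\end{align}
The first estimate is H\"older's inequality in weak spaces. The second follows from Minkowski's inequality, because $|x|^{1-d}\in L^{d\theta,\infty}$ and $d\theta>1$. The third is obtained by cutting the unit ball into dyadic shells.

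The next estimate combines the dispersion of free transport \cite{CP} with the endpoint argument of Meyer \cite{Me} and Yamazaki \cite{Ya} for the heat equation.

\begin{lemma}\label{lem:meyer}
For any measurable function $g(s,x)\geq0$, we have
$$
\Big\|\int_0^\infty\!\!\int_Vg(s,x-sv)\,dv\,ds\Big\|_{(2d)}\leq C(d,v_0)\,\sup_{s>0}\|g(s)\|_{(2d/3)} .
$$
\end{lemma}

\begin{proof}
We may assume that the supremum equals $1$. Set $g_s(x)=\int_Vg(s,x-sv)\,dv$. By translation invariance, $\int_Ug_s\,dx\leq|U|^{1-\frac3{2d}}$ for every set $U$. By a change of variables,
$$
g_s(x)\leq Cs^{-d}\int_{|y-x|\leq s}g(s,y)\,dy\leq Cs^{-3/2}.
$$
We use the first bound for $s\leq|U|^{1/d}$ and the second one for larger $s$. This gives $\int_0^\infty\int_Ug_s\,dx\,ds\leq C|U|^{1-\frac1{2d}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alt}
W.~Alt.
\newblock Biased random walk models for chemotaxis and related diffusion approximations.
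\newblock {\em J. Math. Biol.}, 9:147--177, 1980.

\bibitem{BC1}
N.~Bournaveas and V.~Calvez.
\newblock Global existence for the kinetic chemotaxis model without pointwise memory effects, and including internal variables.
\newblock {\em Kinet. Relat. Models}, 1:29--48, 2008. arXiv:0802.2316.

\bibitem{BC2}
N.~Bournaveas and V.~Calvez.
\newblock Critical mass phenomenon for a chemotaxis kinetic model with spherically symmetric initial data.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 26:1871--1895, 2009. arXiv:0901.0503.

\bibitem{BCGP}
N.~Bournaveas, V.~Calvez, S.~Guti\'errez, and B.~Perthame.
\newblock Global existence for a kinetic model of chemotaxis via dispersion and Strichartz estimates.
\newblock {\em Comm. Partial Differential Equations}, 33:79--95, 2008.

\bibitem{BB}
D.~A. Brown and H.~C. Berg.
\newblock Temporal stimulation of chemotaxis in {\it Escherichia coli}.
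\newblock {\em Proc. Natl. Acad. Sci. USA}, 71:1388--1392, 1974.

\bibitem{CRS}
V.~Calvez, G.~Raoul, and C.~Schmeiser.
\newblock Confinement by biased velocity jumps: aggregation of {\it Escherichia coli}.
\newblock {\em Kinet. Relat. Models}, 8:651--666, 2015.

\bibitem{CP}
F.~Castella and B.~Perthame.
\newblock Estimations de Strichartz pour les \'equations de transport cin\'etique.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I}, 322:535--540, 1996.

\bibitem{CMPS}
F.~Chalub, P.~A. Markowich, B.~Perthame, and C.~Schmeiser.
\newblock Kinetic models for chemotaxis and their drift-diffusion limits.
\newblock {\em Monatsh. Math.}, 142:123--141, 2004.

\bibitem{DS}
Y.~Dolak and C.~Schmeiser.
\newblock Kinetic models for chemotaxis: hydrodynamic limits and spatio-temporal mechanisms.
\newblock {\em J. Math. Biol.}, 51:595--615, 2005.

\bibitem{ENV}
C.~Emako, L.~Neves de Almeida, and N.~Vauchelet.
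\newblock Existence and diffusive limit of a two-species kinetic model of chemotaxis.
\newblock {\em Kinet. Relat. Models}, 8:359--380, 2015.

\bibitem{EH}
R.~Erban and H.~J. Hwang.
\newblock Global existence results for complex hyperbolic models of bacterial chemotaxis.
\newblock {\em Discrete Contin. Dyn. Syst. Ser. B}, 6:1239--1260, 2006.

\bibitem{EO}
R.~Erban and H.~G. Othmer.
\newblock From individual to collective behavior in bacterial chemotaxis.
\newblock {\em SIAM J. Appl. Math.}, 65:361--391, 2004.

\bibitem{Gr}
L.~Grafakos.
\newblock {\em Classical Fourier Analysis}.
\newblock Springer, New York, 3rd edition, 2014.

\bibitem{HO}
T.~Hillen and H.~G. Othmer.
\newblock The diffusion limit of transport equations derived from velocity-jump processes.
\newblock {\em SIAM J. Appl. Math.}, 61:751--775, 2000.

\bibitem{HKS}
H.~J. Hwang, K.~Kang, and A.~Stevens.
\newblock Global solutions of nonlinear transport equations for chemosensitive movement.
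\newblock {\em SIAM J. Math. Anal.}, 36:1177--1199, 2005.

\bibitem{KS}
E.~F. Keller and L.~A. Segel.
\newblock Initiation of slime mold aggregation viewed as an instability.
\newblock {\em J. Theor. Biol.}, 26:399--415, 1970.

\bibitem{Me}
Y.~Meyer.
\newblock Wavelets, paraproducts, and Navier-Stokes equations.
\newblock In {\em Current Developments in Mathematics, 1996}, pages 105--212. International Press, 1997.

\bibitem{MW}
S.~Mischler and Q.~Weng.
\newblock On a linear runs and tumbles equation.
\newblock {\em Kinet. Relat. Models}, 10:799--822, 2017.

\bibitem{ODA}
H.~G. Othmer, S.~R. Dunbar, and W.~Alt.
\newblock Models of dispersal in biological systems.
\newblock {\em J. Math. Biol.}, 26:263--298, 1988.

\bibitem{PVW}
B.~Perthame, N.~Vauchelet, and Z.~Wang.
\newblock The flux limited Keller-Segel system; properties and derivation from kinetic equations.
\newblock {\em Rev. Mat. Iberoam.}, 36:357--386, 2020. arXiv:1801.07062.

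\bibitem{RTBL}
M.~A. Rivero, R.~T. Tranquillo, H.~M. Buettner, and D.~A. Lauffenburger.
\newblock Transport models for chemotactic cell populations based on individual cell behavior.
\newblock {\em Chem. Eng. Sci.}, 44:2881--2897, 1989.

\bibitem{SCB}
J.~Saragosti, V.~Calvez, N.~Bournaveas, A.~Buguin, P.~Silberzan, and B.~Perthame.
\newblock Mathematical description of bacterial traveling pulses.
\newblock {\em PLoS Comput. Biol.}, 6:e1000890, 2010.

\bibitem{W}
M.~Winkler.
\newblock A critical blow-up exponent for flux limitation in a Keller-Segel system.
\newblock {\em Indiana Univ. Math. J.}, 71:1437--1465, 2022. arXiv:2010.01553.

\bibitem{Ya}
M.~Yamazaki.
\newblock The Navier-Stokes equations in the weak-$L^n$ space with time-dependent external force.
\newblock {\em Math. Ann.}, 317:635--675, 2000.

\end{thebibliography}
\end{document}
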